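\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Exact Solutions of the Conformal Bootstrap\\ for Symplectic Localization}
\vskip 6mm
{\bf Abstract}
\end{center}
The exponent $\nu$ of the symplectic Anderson transition has been estimated from small determinants of conformal blocks, under the conditions $\Delta_\phi=0$ and $\Delta_T=\Delta_\epsilon$. We solve the same crossing equation without truncation, in every real dimension $D>1$. Every value of $\nu$ occurs in an exact solution with a convergent block expansion. Any finite set of dimensions and OPE coefficients can be prescribed, with all other operators on one fixed list above an arbitrary cutoff. If instead the degenerate pair is logarithmic and all but finitely many operators contribute as in a unitary theory, no value of $\nu$ occurs for $D\ge2$. The existence result extends to multifractal operators with any Weyl-symmetric spectrum, parabolic or not.

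\section{Introduction}

The precision of the conformal bootstrap for unitary critical points comes from the positivity of the coefficients in the operator product expansion (OPE) \cite{PRV}. When positivity fails, one usually keeps a few operators and asks that minors of a matrix of conformal blocks vanish. This method was introduced for the Yang-Lee edge singularity \cite{Gliozzi} and applied to polymers and percolation \cite{polymer,LS}. More elaborate truncations have been developed recently \cite{Huang,KKL}. They share the premise that crossing symmetry selects the light operators, and that heavy operators give a small correction.

Electrons with strong spin-orbit scattering belong to the symplectic class, which has a localization transition already in two dimensions. Finite size scaling gives $\nu=2.73\pm0.02$ for $D=2$ and $\nu=1.375\pm0.016$ for $D=3$ \cite{Asada2,Asada3}. Hikami \cite{Hikami} formulated a bootstrap for this transition by the conditions
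\begin{equation}\label{cond}
\Delta_\phi=0,\qquad \Delta_T=\Delta_\epsilon=D-\frac1\nu .
\end{equation}
The first expresses the regularity of the density of states. The second is a degeneracy of two scalars in the replica limit. From $3\times3$ and $4\times4$ minors he obtained estimates of $\nu$ and a lower critical dimension $D_c\simeq1.25$, and he expected larger determinants to approach the results of finite size scaling.

The main later application of the bootstrap to localization is due to Padayasi and Gruzberg \cite{PG}. They argued that crossing symmetry, with a fusion rule made of a single twist family, forces the multifractal spectrum to be parabolic. The measured spectra are not parabolic, including in the symplectic class \cite{KGM}, and they proposed that conformal invariance is lost. The issue is still debated \cite{MSZ}.

In this article we replace the determinant estimates by an exact determination of the set of $\nu$ allowed by the crossing equation. Table 1 gives the answer. It shows that the convergence expected in \cite{Hikami} is not a consequence of crossing symmetry, and that no finite part of the fusion rule of \cite{PG} implies parabolicity. We obtain no new numerical value of $\nu$; the best values remain those of finite size scaling.

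\head{Table 1. Values of $\nu$ allowed by the bootstrap.}
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Input & Allowed $\nu$ & Source\\ \hline
$3\times3$ and $4\times4$ minors, $D=2$ & 2.08--2.74 & \cite{Hikami}\\
$3\times3$ and $4\times4$ minors, $D=3$ & 1.01--1.05 & \cite{Hikami}\\ \hline
All equations and any finite data, $D>1$ & all & Theorem 1\\
The same, with a fixed list of heavy operators & all & Theorem 1\\
Logarithmic pair and a positive tail, $D\ge2$ & none & Theorem 2\\
Multifractal operators with any spectrum, $D>1$ & all & Theorem 3\\ \hline
\end{tabular}
\end{center}

Non-unitary solutions of crossing are not new in themselves. Polyakov blocks complete a single block to a crossing-symmetric function \cite{Polyakov,GKSS}, at the price of double-twist operators, which for $\Delta_\phi=0$ begin at dimension zero. Other families were built in \cite{MMN,HvR,Li}. What we add is the removal of every unwanted operator below an arbitrary cutoff, a proof of convergence in the whole cut plane for real $D$, and the obstruction to positivity.

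\section{Conformal bootstrap}

For four points put
\[
A=|x_{12}||x_{34}|,\qquad B=|x_{14}||x_{23}|,\qquad C=|x_{13}||x_{24}|.
\]
The cross ratios are $u=z\bar z=A^2/C^2$ and $v=(1-z)(1-\bar z)=B^2/C^2$. A conformal invariant is a function of $A,B,C$ that is homogeneous of degree zero, and permutations of the points permute $A,B,C$. We use the radial coordinates of \cite{HR}: $z=4\rho/(1+\rho)^2$, $\rho=re^{i\vartheta}$, $\xi=\cos\vartheta$. The plane cut along $[1,\infty)$ is $r<1$. In an invariant we may substitute
\begin{equation}\label{ABC}
A=\frac{4r}{1-r^2},\qquad B=\frac{1-2r\xi+r^2}{1-r^2},\qquad C=\frac{1+2r\xi+r^2}{1-r^2}.
\end{equation}

The block $G_{\Delta,L}$ is the eigenfunction, with eigenvalue $\Delta(\Delta-D)+L(L+D-2)$, of the Casimir operator \cite{DO}
\begin{align}
\cC&=2D_z+2D_{\bar z}+2(D-2)\frac{z\bar z}{z-\bar z}\big[(1-z)\partial_z-(1-\bar z)\partial_{\bar z}\big],\label{cas}\\
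D_z&=z^2(1-z)\partial_z^2-(\alpha+\beta+1)z^2\partial_z-\alpha\beta z.\nonumber
\end{align}
Here $\alpha=(\Delta_2-\Delta_1)/2$ and $\beta=(\Delta_3-\Delta_4)/2$ vanish for identical external fields. We normalize $G_{\Delta,L}\sim r^\Delta P_L(\xi)$ as $r\to0$. The $P_L$ are the orthonormal polynomials for the weight $(1-\xi^2)^{(D-3)/2}$, with $P_L(1)>0$. The twist is $\tau=\Delta-L$.

The block is meromorphic in $\Delta$. A {\it generalized block} $\cG_{\Delta_0,L}$ is a finite linear combination of the Laurent coefficients of $G_{\Delta,L}$ at a real point $\Delta_0$. At a regular point it is a combination of $G$ and its $\Delta$-derivatives, which are the blocks of logarithmic theories \cite{HPV}.

The equation used in \cite{Hikami} is
\begin{equation}\label{orig}
\sum_{\Delta,L}p_{\Delta,L}\,\frac{v^{\Delta_\phi}G_{\Delta,L}(u,v)-u^{\Delta_\phi}G_{\Delta,L}(v,u)}{u^{\Delta_\phi}-v^{\Delta_\phi}}=1,
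\end{equation}
with even $L$. Its denominator vanishes at $\Delta_\phi=0$, and the limit can be taken in two ways. If the $p$ have finite limits, put $h=\sum pG$ and $\kappa=0$. If $p=\Delta_\phi\hat p$, put $h=\sum\hat pG$ and $\kappa=1$. In both cases
\begin{equation}\label{X}
h(u,v)-h(v,u)=\kappa\log\frac uv ,
\end{equation}
and $h$ is symmetric under $B\leftrightarrow C$. We treat every real $\kappa$. An {\it exact solution} is a function $h$ with these two properties whose block expansion converges absolutely and locally uniformly for $0<r<1$, $|\xi|\le1$.

As $\Delta_T\to\Delta_\epsilon$, the two scalar columns of a determinant span a block and its derivative. The operators considered in \cite{Hikami} therefore contribute
\begin{equation}\label{H}
H=p\,G_{\Delta_\epsilon,0}+p'\,\partial_\Delta G_{\Delta_\epsilon,0}+p_2G_{D,2}+p_4G_{Q,4}+p_6G_{Q',6}.
\end{equation}
The third term is the energy momentum tensor, and $Q,Q'$ are the dimensions at spins 4 and 6.

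\section{Convergence of the block expansion}

Without positivity, the convergence of a block expansion has to be proved. Let $\cA$ be the algebra of series $f=\sum_{n\ge0}r^nf_n(\xi)$, where $f_n$ is a polynomial of degree at most $n$ and
\[
\sum_n t^n\max_{|\xi|\le1}|f_n|<\infty\quad\text{for every }t<1 .
\]
{\it Every function holomorphic in the tube}
\[
\cT=\{\Rea B>0,\ \Rea C>0,\ |\Rea A|<\Rea(B+C)\}
\]
{\it belongs to $\cA$ after the substitution} (\ref{ABC}). Indeed, for complex $|r|<1$ and real $\vartheta$ the quantities
\[
\frac2B=\frac{1+re^{i\vartheta}}{1-re^{i\vartheta}}+\frac{1+re^{-i\vartheta}}{1-re^{-i\vartheta}},\qquad B+C\pm A=2\,\frac{1\pm r}{1\mp r}
\]
have positive real parts, and so does $2/C$. Cauchy's estimate in $r$ gives the required bound. The degree condition holds because $A,B,C$ are analytic in $r$ and $r\xi$.

\head{Lemma 1.}{\it Let $D>1$, let $\alpha,\beta,\tau_0$ be real, and let $f\in\cA$ be real with $f=O(r^N)$. For every integer $k\ge0$,
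\begin{equation}\label{exp}
r^{\tau_0}(\log r)^kf=\sum_{n\ge N}\sum_{L=0}^n\cG_{\tau_0+n,L}.
\end{equation}
The terms, and any fixed derivative of them, are $O(t^n)$ for every $t>r$. The bound is uniform in $L$ and locally uniform in $0<r<1$, $|\xi|\le1$. If $\alpha=\beta=0$ and $f$ is even in $\xi$, only even spins occur.}

\head{Proof.}We use the Schr\"odinger form of the Casimir equation \cite{IS} and an estimate of Gangolli's type \cite{Gangolli}, applied to both right and left eigenvectors. In the variables $r,\vartheta$, equation (\ref{cas}) reads
\[
\cC=J^{-1}\big(r\partial_r\,J\,r\partial_r-\partial_\vartheta\,J\,\partial_\vartheta\big)-2\alpha\beta(z+\bar z),
\]
with $J=r^{-D}(\sin\vartheta)^{D-2}W^2$ and $W=(1-r^2)^{D/2}B^{1/2+\alpha+\beta}C^{1/2-\alpha-\beta}$. Hence $W\cC W^{-1}=\cC_0+V$, where
\begin{align*}
\cC_0&=r\partial_r(r\partial_r-D)-(1-\xi^2)\partial_\xi^2+(D-1)\xi\partial_\xi,\\
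V&=-W^{-1}(\cC_0W)-2\alpha\beta(z+\bar z).
\end{align*}
The functions $W^{\pm1}$ and $V$ lie in $\cA$. Moreover $V=\sum_{m\ge1}r^mV_m(\xi)$, and $V_m$ has parity $(-1)^m$.

For complex $\tau$, the operator $\cC_0$ is diagonal in the basis $r^{\tau+n}P_L$, $0\le L\le n$. Multiplication by $r^mV_m$ makes the steps
\[
(n,L)\to(n+m,\,L+j-i),\qquad i+j=m,\quad i,j\ge0 .
\]
A composition of steps is a step. Across a step the eigenvalue of $\cC_0$ changes by
\begin{equation}\label{delta}
\delta=2\big[m\tau+i(i+n-L+1-D)+j(j+n+L-1)\big].
\end{equation}
The part of the bracket independent of $\tau$ is at least $m^2/2-Dm$, and it lies in $\mathbb Z-iD$. So for bounded $\tau$ only finitely many $m$ can give $\delta=0$, and the zeros in $\tau$ form a discrete set. Choose a circle $\Gamma$ around $\tau_0$ with no zero on it or inside it, except possibly $\tau_0$. Then, for some $c_0>0$,
\begin{equation}\label{gap}
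|\delta|\ge c_0m^2\qquad\text{for all steps and all }\tau\in\Gamma .
\end{equation}

Write the right eigenvector as $WG_{\tau+n,L}=\sum_{m\ge0}r^{\tau+n+m}g_m(\xi)$. Write the left eigenvector, acting on $F=\sum_lr^{\tau+l}F_l(\xi)$, as
\[
\omega_{n,L}(F)=\sum_{m=0}^n\langle\tilde g_m,F_{n-m}\rangle ,
\]
where the bracket is the weighted integral over $\xi$ and $g_0=\tilde g_0=P_L$. The eigenvalue equations are
\[
\delta\,g_m=-\sum_{l=1}^mV_l\,g_{m-l},\qquad \delta\,\tilde g_m=\pi_{n-m}\sum_{l=1}^mV_l\,\tilde g_{m-l}.
\]
Here $\pi_{n-m}$ is the orthogonal projection on degrees at most $n-m$. The factor $\delta$ acts on each component by (\ref{delta}), for the step leaving $(n,L)$ in the first equation and arriving at $(n,L)$ in the second.

Fix $t<1$ and let $M_t=\sum_lt^l\max|V_l|$. Let $X_m$ be $t^m$ times the $L^2$ norm of either $g_m$ or $\tilde g_m$. By (\ref{gap}), $X_m\le M_t(c_0m^2)^{-1}\max_{l<m}X_l$. Therefore
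\begin{equation}\label{unif}
\|g_m\|,\ \|\tilde g_m\|\le t^{-m}\prod_{l\ge1}\max\Big(1,\frac{M_t}{c_0l^2}\Big).
\end{equation}
The product is finite and independent of $n$, $L$ and $\tau\in\Gamma$.

The two families are biorthogonal. Distinct labels not joined by a step have zero pairing by their supports, and labels joined by a step have different eigenvalues. By triangularity we have, as formal series,
\[
r^\tau f=\sum_{n\ge N}\sum_{L\le n}c_{n,L}(\tau)\,G_{\tau+n,L},\qquad c_{n,L}=\omega_{n,L}(r^\tau Wf).
\]
From (\ref{unif}), $|c_{n,L}|\le{\rm const}\cdot t^{-n}$. The maximum of a polynomial of degree $n$, or of a fixed derivative of it, is at most a power of $n+1$ times its $L^2$ norm. So (\ref{unif}) also gives $|G_{\tau+n,L}|\le{\rm const}\,(n+1)^Kr^n$ for $r<t$, and similarly for derivatives. Since $t<1$ is arbitrary, the double series converges absolutely at the stated rate, uniformly on $\Gamma$.

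Finally, multiply by $k!\,(\tau-\tau_0)^{-k-1}/2\pi i$ and integrate over $\Gamma$. The $c_{n,L}$ are rational, with no pole inside $\Gamma$ other than $\tau_0$, so each term becomes a generalized block. The parity statement holds because $W$ and $V$ are even in $\xi$ when $\alpha=\beta=0$. $\square$

\medskip
The same contour integral shows that a generalized block of twist $\tau$ is $r^\tau$ times a polynomial in $\log r$ with coefficients in $\cA$.

\section{Exact solutions}

\head{Theorem 1.}{\it Let $D>1$, $\kappa\in\mathbb R$ and $N\ge1$ an integer. Let $H$ be any finite real combination of generalized blocks of even spin. Then (\ref{X}) has an exact solution
\begin{equation}\label{sol}
h=H+\sum_{n\ge N}\ \sum_{L\le n,\ L\ {\rm even}}\cG_{n,L}.
\end{equation}
The list of dimensions $n$ and spins $L$ in the sum does not depend on $H$.}

\medskip
We first complete $H$ to a symmetric function, and then remove the light operators introduced by the completion. The first step is a form of the Polyakov block in which the convergence is visible. It uses integrals of three Bessel functions, of the kind studied in \cite{BMS}.

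\head{Lemma 2.}{\it For each generalized block $\cG$ of even spin there is an invariant $\mathcal P$, analytic for $A,B,C>0$ and totally symmetric, such that $\mathcal P-\cG\in\cA+\cA\log r$.}

\head{Proof.}We use the Mellin representation of the block (\cite{Mack}; equations (23), (30), (31) and (35) of \cite{CGP}). For $\Rea\tau>0$ and $s_m=\tau/2+m$, it reads
\[
G_{\Delta,L}=\sum_{m\ge0}\frac{u^{s_m}}{m!\,\Gamma(\mu+1+m)}\int\frac{dt}{2\pi i}\,v^t\,\mathcal M(s_m,t)\,\Gamma(-t)^2\Gamma(s_m+t)^2 .
\]
Here $\mu=\Delta-D/2$, and $\mathcal M$ is a polynomial whose coefficients are meromorphic in $\Delta$. We can raise $\mu$ by any integer, by absorbing a polynomial in $m$ into $\mathcal M$. We do so until $\Rea\mu>1/2$ throughout the range of $\Delta$ needed below.

The Mellin transform of $K_0$ gives
\[
u^s\int\frac{dt}{2\pi i}v^t\Gamma(-t)^2\Gamma(s+t)^2=8\int_0^\infty\frac{dp}p\Big(\frac{pA}2\Big)^{2s}K_0(pB)K_0(pC).
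\]
Summing over $m$, we find for $A<B+C$
\begin{equation}\label{bessel}
G_{\Delta,L}=\hat{\mathcal M}\int_0^\infty\frac{dp}p\,\Psi(pA)K_0(pB)K_0(pC),\qquad\Psi(x)=x^{\tau-\mu}I_\mu(x),
\end{equation}
where $\hat{\mathcal M}$ is a polynomial in $A\partial_A$ and $B\partial_B$.

Choose a positive integer $M>\Rea\tau+1$. For $\Rea x>0$,
\[
x^{-\mu}I_\mu(x)\propto\int_{-1}^1(1-t^2)^{\mu-1/2}e^{-xt}dt,\qquad x^{\tau-M}\propto\int_0^\infty t^{M-\tau-1}e^{-xt}dt .
\]
Thus $\Psi(x)=x^M\int_{-1}^\infty w(t)e^{-xt}dt$. The convolution $w$ is continuous and polynomially bounded in $t$, and holomorphic in $\Delta$. Split this integral at $t=1$, so that $\Psi=\Psi_<+\Psi_>$. The function $\Psi_<$ is entire, with $|\Psi_<(x)|\le{\rm const}\,|x|^Me^{|\Rea x|}$. The function $\Psi_>$ is $O(|x|^Me^{-\Rea x})$ at infinity in closed subsectors of $\Rea x>0$. Define
\begin{equation}\label{E}
E(A;B,C)=\hat{\mathcal M}\int_0^\infty\frac{dp}p\,\Psi_>(pA)K_0(pB)K_0(pC).
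\end{equation}
This is homogeneous of degree zero and analytic for all $A,B,C>0$. It has two further properties.

(i) $G_{\Delta,L}-E$ is the same integral with $\Psi_<$ in place of $\Psi_>$. For large $p$ the integrand is at most a power of $p$ times $e^{p(|\Rea A|-\Rea B-\Rea C)}$. So $G_{\Delta,L}-E$ is holomorphic in $\cT$.

(ii) When $A$ is in the second or third slot of $E$, it occurs in
\[
K_0(pA)=-\frac1\pi\int_0^\pi e^{pA\cos\theta}\big[\gamma_E+\log(2pA\sin^2\theta)\big]d\theta .
\]
The other two factors decay like $e^{-p\Rea(B+C)}$ up to powers. So these permutations of $E$ have the form $F_0+F_1\log A$, with $F_0,F_1$ holomorphic in $\cT$. Euler derivatives preserve this form.

For $\Rea\tau\le0$ we continue in $\Delta$. On $0<p<1$ each integrand is a finite sum of terms $p^{\tau-1}(\log p)^k$ and $p^{M-1}(\log p)^k$, times entire functions of $p$. Termwise integration gives a meromorphic continuation which retains (i) and (ii).

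Let $\mathcal P_{\Delta,L}$ be half the sum of $E$ over the six permutations of its arguments. For even $L$ the block is symmetric under $B\leftrightarrow C$. By (i) and (ii), $\mathcal P_{\Delta,L}-G_{\Delta,L}$ then has the form $F_0+F_1\log A$, and so has each of its Laurent coefficients in $\Delta$. Since $\log A-\log r\in\cA$, the lemma follows. $\square$

\medskip
For the second step put $(a,b,c)=(A,B,C)/(A+B+C)$. From (\ref{ABC}),
\[
a=\frac{2r}{(1+r)^2},\qquad c-b=a\xi,\qquad b=c=\tfrac12\ \text{ at }r=0 .
\]
All real powers and logarithms of $b$, $c$ and $a/r$ belong to $\cA$. Also
\[
a^{n-L}(c-b)^L=(2r)^n\xi^L\,(1+O(r)).
\]
We can therefore match a series level by level. For any $f\in\cA$, any real $\tau,x,y$ and any $N$, there is a polynomial $R$ with
\begin{equation}\label{match}
r^\tau f-a^\tau b^xc^yR(a,c-b)=r^\tau\tilde f,\qquad\tilde f\in\cA,\quad\tilde f=O(r^N).
\end{equation}
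If $x=y$ and $f$ is even in $\xi$, then $R$ can be taken even in $c-b$.

\head{Proof of Theorem 1.}Let $\mathcal P$ be the sum of the functions given by Lemma 2 for the terms of $H$. Then
\[
h_1=\frac{2\kappa}3\log\frac{A^2}{BC}+\mathcal P
\]
satisfies (\ref{X}), and $h_1-H=f_0+f_1\log a$ with $f_0,f_1\in\cA$ even in $\xi$. Apply (\ref{match}) to $f_0$ and $f_1$, with $\tau=0$ and $x=y=N$. With the resulting polynomials put
\[
S(a;b,c)=(bc)^N\big[R_0(a,c-b)+R_1(a,c-b)\log a\big],
\]
and define
\begin{equation}\label{final}
h=h_1-S(a;b,c)-S(b;c,a)-S(c;a,b).
\end{equation}
The subtracted sum is totally symmetric, so $h$ still satisfies (\ref{X}). Its first term cancels $h_1-H$ below order $r^N$. Its other two terms belong to $\cA$ and contain the factor $a^N$. Hence $h-H=\tilde f_0+\tilde f_1\log r$, where $\tilde f_0,\tilde f_1\in\cA$ are even in $\xi$ and are $O(r^N)$. Lemma 1 gives (\ref{sol}). $\square$

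\head{The determinant equations.}Take $H$ from (\ref{H}), with arbitrary $\nu$, $Q$, $Q'$ and coefficients, and take $N$ as large as desired. By Lemma 1 the expansion can be differentiated termwise at $z=\bar z=1/2$, where $r=3-2\sqrt2$. So all the derivative equations from which the minors are formed hold at once. Dropping the operators above dimension $n$ leaves an error $O(t^n)$ in each equation, for every $t>3-2\sqrt2$. This is the exponential rate guaranteed in unitary theories \cite{HR}.

As $\nu$ varies, every other dimension stays fixed. Any rule that produces a single $\nu$ from these dimensions and the crossing equation is therefore wrong for all but at most one member of the family. The solutions exist for all $D>1$, so the disappearance of the zero locus at $D\simeq1.245$ in \cite{Hikami} is a property of the truncation.

\head{Approximation of a given correlator.}Suppose that $H$, and some exact solution $h_*$ with the same $\kappa$, contain only positive dimensions. Then $h_*-h$ is a continuous symmetric function on the Euclidean triangle $a,b,c\le1/2$. It vanishes at the three corners, which are the zeros of $abc$. By the Stone-Weierstrass theorem it is a uniform limit of symmetric polynomials multiplied by $(abc)^N$. Adding such a function to $h$ preserves (\ref{sol}). So every $\nu$ occurs in solutions uniformly as close to $h_*$ as we wish.

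\head{Other values of $\Delta_\phi$.}For any real $\Delta_\phi$, equation (\ref{orig}) says that $A^{-2\Delta_\phi}(1+\sum pG)$ is totally symmetric. In the sums over permutations, multiply a term whose first argument is $B$ by $(A/B)^{2\Delta_\phi}$, and likewise for $C$. Include $E=1$ for the identity. The unwanted terms then lie in $r^\tau(\cA+\cA\log r)$ with $\tau=0$ or $2\Delta_\phi$, and (\ref{match}) with a large integer $x=y$ removes them below any cutoff. Thus Theorem 1 also holds for (\ref{orig}), with heavy dimensions $n$ and $2\Delta_\phi+n$. This covers the Yang-Lee and polymer equations.

\section{Signs of the coefficients}

One may try to recover a constraint by allowing only finitely many violations of unitarity. For localization this leaves no solution. The argument uses the lightcone limit of \cite{FKPS,KZ}.

\head{Theorem 2.}{\it Let $D\ge2$ and $\kappa\in\mathbb R$. Let $H$ be a finite combination of blocks and their first $\Delta$-derivatives, with even spins, at regular points $\Delta>0$. Suppose that $\partial_\Delta G_{\Delta_\epsilon,0}$ has a nonzero coefficient, and that no other derivative term has twist in $\{\Delta_\epsilon,\Delta_\epsilon-2,\dots\}$. Then (\ref{X}) has no exact solution
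\[
h=H\pm\Pi,\qquad\Pi=\sum p_{\Delta,L}G_{\Delta,L},\quad p_{\Delta,L}\ge0,
\]
in which the operators of $\Pi$ obey the unitarity bounds.}

\head{Proof.}Changing the signs of $H$ and $\kappa$, we may take the upper sign. For $D\ge2$, a block obeying the unitarity bounds is a series in nonnegative powers of $z$ and $\bar z$ with nonnegative coefficients \cite{HR}. Since $\Pi$ converges for $0<z=\bar z<1$, it converges on the square $0<z,\bar z<1$, and (\ref{X}) extends there analytically. With $\bar z=1-y$, and with arguments now denoting $z,\bar z$,
\begin{equation}\label{lc}
\Pi(z,1-y)=\Pi(1-z,y)+H(1-z,y)-H(z,1-y)+\kappa\log\frac{z(1-y)}{(1-z)y}.
\end{equation}
Fix $z$ and let $y\to0$. The first term on the right stays bounded, by positivity.

Expanding $K_0(pB)$ in (\ref{bessel}) gives $G_{\Delta,L}=u^{\tau/2}(F_0+F_1\log v)$, with $F_0,F_1$ holomorphic for $|u|^{1/2}+|v|^{1/2}<1$. Hence
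\begin{equation}\label{direct}
G_{\Delta,L}(z,1-y)=z^{\tau/2}F_1(z,0)\log y+O(1).
\end{equation}
For a scalar with $\Delta>0$, $F_1(0,0)\propto\Gamma(\Delta)/\Gamma(\Delta/2)^2\ne0$. In the crossed channel we have the collinear limit \cite{DO}
\begin{equation}\label{crossed}
G_{\Delta,L}(1-z,y)\propto y^{\tau/2}\big[k_s(1-z)+O(y)\big],\qquad s=\frac{\Delta+L}2,
\end{equation}
with a nonzero constant and $k_s(x)=x^s\,{}_2F_1(s,s;2s;x)$. Both formulas can be differentiated in $\Delta$. Up to a function holomorphic in $|z|<1$,
\begin{equation}\label{klog}
k_s(1-z)=-\frac{\Gamma(2s)}{\Gamma(s)^2}(1-z)^s\,{}_2F_1(s,s;1;z)\log z .
\end{equation}

Let $m(y)$ be the fastest growing among $|\log y|$, the powers $y^{\tau/2}$ for the blocks in $H$, and $y^{\tau/2}|\log y|$ for its derivative terms. By (\ref{lc})--(\ref{klog}), the limit
\[
f(z)=\lim_{y\to0}\frac{\Pi(z,1-y)}{m(y)}=f_0(z)+f_1(z)\log z
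\]
exists. The functions $f_0,f_1$ are finite sums of real powers of $z$ times functions holomorphic in $|z|<1$. We claim that $f_1\not\equiv0$.

If $H$ contains a negative twist, then $f$ is a nontrivial combination of the $k_s(1-z)$ at the lowest twist. The values of $s$ are positive and differ by even integers. The coefficients of $\log z$ in (\ref{klog}) are eigenfunctions of $x^2\partial_x(1-x)\partial_x$, with $x=1-z$, and their eigenvalues $s(s-1)$ are distinct. They are linearly independent, so $f_1\not\equiv0$.

Otherwise $m(y)=|\log y|$, and only derivative terms contribute to $f_1$. Each gives $z^{\tau/2}$ times a power series, through (\ref{direct}) or, if $\tau=0$, also through (\ref{crossed}). By hypothesis the power $z^{\Delta_\epsilon/2}$ comes only from $\partial_\Delta G_{\Delta_\epsilon,0}$, and its coefficient is nonzero. This proves the claim.

Now $f$ is a pointwise limit of Laplace transforms, in the variable $-\log z$, of positive measures on $[0,\infty)$. By the continuity theorem (\cite{Feller}, Section XIII.1) it is itself such a transform. Its continuation around $z=0$ therefore satisfies $|f(ze^{2\pi ik})|\le f(z)$ for all integers $k$. But
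\[
f(ze^{2\pi ik})=2\pi ik\,f_1(ze^{2\pi ik})+O(1).
\]
For generic $z$, $f_1(ze^{2\pi ik})$ is a nonzero finite sum of distinct unimodular exponentials in $k$, so it does not tend to zero. This is a contradiction. $\square$

\medskip
The case $\Pi=0$ shows that no finite truncation of this form is exact. It also gives a converse to Theorem 1. Suppose that two exact solutions agree above some dimension. Below it, let each have finitely many regular terms of positive dimension, with the $\epsilon$ pair as the only logarithmic term. If their values of $\Delta_\epsilon$ differed, their difference would contradict Theorem 2, applied to the smaller value. So the heavy operators, with their coefficients, determine $\nu$, although the other light operators do not.

\section{Multifractal operators}

At an Anderson transition there is a family of scalars $O_\gamma$ with dimensions $\Delta_\gamma$. Their charges add under fusion, a correlator requires $\sum_i\gamma_i=\gamma_*$, and Weyl symmetry gives $\Delta_\gamma=\Delta_{\gamma_*-\gamma}$ \cite{GMZ,PG}. For the moments of the local density of states in the symplectic class, $\gamma=q$ and $\gamma_*=1$, and the operator with $q=1$ has dimension zero. We now show that the crossing equations of these operators restrict neither $\nu$ nor $\Delta_\gamma$.

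\head{Theorem 3.}{\it Let $D>1$, and fix four scalars of any real dimensions and a cutoff $\Lambda$. In each of the three channels choose a nonempty finite set of generalized blocks, with coefficients. There is a conformally covariant function whose expansion in each channel converges as in Lemma 1, and consists of the chosen terms and of terms with dimension above $\Lambda$. Each additional twist exceeds or equals a chosen twist of the same channel, and differs from it by an integer.}

\head{Proof.}Let
\[
\mathbb K_s=|x_{12}|^{-\Delta_1-\Delta_2}|x_{34}|^{-\Delta_3-\Delta_4}\Big|\frac{x_{14}}{x_{24}}\Big|^{2\alpha}\Big|\frac{x_{14}}{x_{13}}\Big|^{2\beta}
\]
be the prefactor of the channel $(12)(34)$. Take one chosen block of twist $\tau$ in this channel. It is $r^\tau$ times a polynomial in $\log a$ with coefficients in $\cA$. By (\ref{match}), for any real $x,y$ there is a function
\[
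\mathbb K_s\,a^\tau b^xc^y\sum_kR_k(a,c-b)(\log a)^k
\]
that agrees with its contribution up to dimension $\Lambda$.

The prefactors of different channels differ by monomials in $A,B,C$ of degree zero. In the radial coordinates of the other two channels, the function is thus the prefactor times an element of $r^{x+x_0}\cA$ or $r^{y+y_0}\cA$. The constants $x_0,y_0$ depend only on the external dimensions. Choose $x+x_0$ and $y+y_0$ larger than $\Lambda$, each equal to a chosen twist of its channel plus a positive integer. Sum over all chosen blocks in all channels, and apply Lemma 1. $\square$

\medskip
When the chosen terms come from one set of three-point couplings, we average over the 24 relabellings of the operators. This preserves the chosen terms and gives the permutation symmetry of the correlator.

Now let $\Delta_\gamma$ be any Weyl-symmetric function, and write $\Delta_{(ij)}=\Delta_{\gamma_i+\gamma_j}$. Weyl symmetry gives $\Delta_{(12)}=\Delta_{(34)}$, and similarly in the other channels. So in each channel we may choose the block of $O_{\gamma_i+\gamma_j}$. In a neutral channel we may add the $\epsilon$ pair with any $\nu$, and the energy momentum tensor with any coefficient. Theorem 3 completes these data.

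If only the leading term in each channel is prescribed, there is a closed form:
\begin{equation}\label{closed}
\Big\langle\prod_{i=1}^4O_{\gamma_i}(x_i)\Big\rangle=\Big(\frac{A+B+C}2\Big)^{-\Sigma}\prod_{i<j}|x_{ij}|^{\Delta_{(ij)}-\Delta_i-\Delta_j},
\end{equation}
where $A,B,C$ are the products of distances and
\[
\Sigma=\Delta_{(12)}+\Delta_{(13)}+\Delta_{(14)}-\sum_i\Delta_i .
\]
This function is positive and permutation symmetric. It equals
\[
\mathbb K_s\,(2a)^{\Delta_{(12)}}(2b)^{\Delta_{(14)}-\Delta_2-\Delta_3}(2c)^{\Delta_{(13)}-\Delta_1-\Delta_4}.
\]
Hence it is covariant, and by Lemma 1 it has convergent expansions in all channels. The leading term is $\mathbb K_s\,u^{\Delta_{(12)}/2}$, with unit coefficient. For a parabolic spectrum $\Sigma=0$, and (\ref{closed}) is the Coulomb gas. Correlators with additive charges and particular non-quadratic dimensions were known from models of random spheres and loops \cite{FK,CGK}; (\ref{closed}) allows every Weyl-symmetric spectrum.

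The fusion rule of \cite{PG} admits only the twists $\Delta_{(ij)}+2n$, $n\ge0$, at all levels. Choose in Theorem 3 only the leading block in each channel. The resulting correlator obeys that rule up to dimension $\Lambda$, and above $\Lambda$ it has only the twists $\Delta_{(ij)}+n$. Yet its multifractal spectrum is arbitrary. So admitting odd $n$ above any cutoff, however high, removes the conclusion of parabolicity.

\section{Discussion}

We have determined the set of exponents allowed by the bootstrap equation proposed for symplectic localization. It contains every $\nu$ when only finitely many data are prescribed. It is empty when the degenerate pair is logarithmic and unitarity fails for only finitely many operators. The closeness of the $4\times4$ estimate to finite size scaling in $D=2$ therefore cannot be explained by crossing symmetry and the conditions (\ref{cond}) alone. In the same way, a non-parabolic multifractal spectrum does not conflict with the scalar crossing equations unless the fusion rule is restricted at infinitely many levels.

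These results do not contradict the success of determinants for the Yang-Lee edge singularity. They show that such success rests on further information about the heavy operators. For the solutions (\ref{sol}) the truncation error decays exponentially, but its prefactor is not controlled. A bootstrap for localization needs some such further input, for instance a bound on this prefactor. By Theorem 2, the input cannot be positivity of the tail.

We do not claim that any of our solutions is the correlator of the Anderson model. We have used global conformal blocks and four-point functions of scalars. Whether spinning external operators, higher correlators or Virasoro symmetry restrict $\nu$ remains open.

\end{document}
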